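\documentclass[onecolumn,pre,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Undetectable Parameter Modulation for Secure Digital Signal Transmission at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a controlled modulation of the parameter $b$ of the Lorenz system that provably hides both a digital message and the fact that one is being sent. The law of the signal does not depend on the message, so ciphertext and chosen-plaintext attacks gain nothing. An intruder with any fixed nonzero noise level, however much lower than the receiver's, cannot distinguish a long transmission from the free oscillator. The modulation depth tends to zero, yet the receiver decodes through white noise at any rate below a constant $C$. We prove that no undetectable scheme exceeds $C$, that $C$ is positive at every noise level, and that it tends to the Kolmogorov--Sinai entropy as the receiver's noise vanishes. The single-step, multistep and controlled switching techniques have undetectable rate zero, even with an encrypted message. For the classical Lorenz attractor, the cost of the method is polynomial in the duration of the transmission.
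\end{abstract}

\maketitle

\section{Introduction}

The synchronization of chaotic systems [Pecora \& Carroll, 1990] led to a simple way of sending bits, in which a parameter of the transmitter is switched between two values [Cuomo \& Oppenheim, 1993]. The switching splits the return map of the signal and so exposes the message [P\'erez \& Cerdeira, 1995]. A version with many parameter values [Palaniyandi \& Lakshmanan, 2001] was later attacked in a similar way [Li et al, 2006]. Palaniyandi and Lakshmanan [2006] then proposed controlled parameter modulation, in which untransmitted state variables decide which value stands for which bit. They argued informally that it resists return map and plaintext attacks. Other remedies add false switchings [Xu \& Chee, 2004], protect the parameter with a cipher [Liang et al, 2008], or modulate the time scale, which provably leaves the return map unchanged [Materassi \& Basso, 2008].

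These defences are assessed against particular attacks. One can protect the content against all attacks by encrypting it first, but the modulation itself then remains visible. In this Letter we give a controlled modulation that \emph{no} test on a noisy record of the signal can detect. We prove that it can be decoded in noise, and that its rate is the largest possible.

Several earlier ideas enter the construction. Hayes et al [1993] introduced communication by steering the symbolic dynamics of an oscillator with small perturbations. Indistinguishability from an innocent source is the standard definition of steganographic security [Cachin, 1998; Hopper et al, 2002]. Optimal rates are known for discrete sources over noiseless channels [Ryabko \& Ryabko, 2008] and for memoryless sources over noisy ones [Wang \& Moulin, 2008; Hou \& Kramer, 2014], and our constant $C$ has the form that those results suggest. Ornstein and Weiss [1991] compared chaotic flows with finite-state random processes. Our inner code is the exponential race behind the Poisson matching lemma [Li \& Anantharam, 2021], also used for text watermarks [Aaronson, 2022], and we concatenate it with a Reed--Solomon code as in [Forney, 1966].

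Our contribution is to reach the optimal rate when the innocent source is the deterministic Lorenz flow and the sender can only perturb one parameter, and to do so at polynomial cost. We know of no earlier parameter modulation with a proof of undetectability at a positive rate.

Section~\ref{switch} recalls the switching techniques and shows what their signals reveal. Section~\ref{results} states our results. Sections~\ref{model} and~\ref{control} construct a finite model of the oscillator and the control that follows it. Section~\ref{scheme} describes the method and analyses its security, Sec.~\ref{rate} proves optimality, and Sec.~\ref{con} concludes.

\section{Switched Parameter Modulations}
\label{switch}

Throughout, the transmitter is the Lorenz system
\begin{equation}
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-b(t)z,
\label{lorenz}
\end{equation}
with $\sigma,r>0$, and only $x$ is transmitted. If $b(t)$ stays in a compact subset of $(0,\infty)$, then $x^2+y^2+(z-\sigma-r)^2$ decreases whenever it is large, even under a bounded forcing. All trajectories below therefore stay in a fixed ball.

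We call a scheme \emph{switched} if $b(t)$ is constant on time slots of a fixed length and takes values in a fixed finite set of positive numbers. The value may depend in any way on the message, a key and the state. The single-step, multistep and controlled techniques are all switched. In the example of Palaniyandi and Lakshmanan [2006], $b\in\{4.0,4.4\}$, and the sign of $y$ at the start of a slot decides which value represents `1'.

\subsection{Ciphertext Attack}

Wherever the denominators do not vanish, (\ref{lorenz}) is equivalent to
\begin{equation}
y=x+\frac{\dot x}{\sigma},\qquad z=r-\frac{\dot y+y}{x},\qquad b=\frac{xy-\dot z}{z}.
\label{flat}
\end{equation}
In the language of control theory, $x$ is a flat output [Fliess et al, 1995]. It is known that $x$ reveals the Lorenz parameters [Orue et al, 2006], and for a noiseless switched signal the argument is short.

At a simple zero of $x$ we have $\dot y=-y$ and $\dot x=\sigma y$, so $\sigma=-1-\ddot x/\dot x$. Then (\ref{flat}) gives $y$ and $z-r$. In any slot where $z$ is not constant, $b$ is the slope of $xy-\dot z$ plotted against $z-r$. An intruder who knows none of the parameters thus obtains both $b$ and the sign of $y$, and reads the message in the example above. A more complicated rule can only act as an ordinary cipher whose state input is public.

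The same identity can be used constructively, because it tells the sender which $b(t)$ produces a desired waveform.

\section{Undetectable Parameter Modulation}
\label{results}

Let $\phi_t$ be the flow of (\ref{lorenz}) with $b\equiv b_0>0$, and let $x_u(t)$ be the first coordinate of $\phi_tu$. Let $\mu$ be a mixing invariant probability measure with compact support $\Lambda$ and Kolmogorov--Sinai entropy $h>0$. The \emph{free oscillator} emits $x_u$ with $u$ distributed according to $\mu$.

The \emph{classical case} is $(\sigma,r,b_0)=(10,28,8/3)$, with $\mu$ the physical (SRB) measure of the attractor [Tucker, 2002]. This measure is mixing [Luzzatto et al, 2005], and $h$ is its positive Lyapunov exponent [Ara\'ujo et al, 2009].

During a transmission of integer duration $N$, the receiver and the intruder record, respectively,
\begin{equation}
dY=x\,dt+\nu\,dB,\qquad dZ=x\,dt+\eta\,dB',\qquad 0\le t\le N.
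\end{equation}
Here $B,B'$ are Brownian motions independent of the transmitter, and $\nu,\eta>0$ are arbitrary fixed numbers. The sender and receiver share a clock and a random key. The intruder knows the whole design, including the parameters. The transmitter starts from a state $u\sim\mu$, independent of the message and key. The sender can read the state but acts on it only through $b(t)$.

For the free oscillator, let $I_\ell$ be the mutual information, in nats, between $u$ and $Y|_{[0,\ell]}$. Increments of $Y$ over disjoint intervals are independent given $u$, so $I_\ell$ is subadditive. We put
\begin{equation}
C=C(\nu)=\lim_{\ell\to\infty}I_\ell/\ell=\inf_{\ell\in\mathbb N} I_\ell/\ell .
\end{equation}
A family of schemes is \emph{undetectable} if the total variation distance $\varepsilon_N$ between the law of $Z$ and its law for the free oscillator tends to zero. The false alarm and miss probabilities of any test then add up to at least $1-\varepsilon_N$.

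\begin{theorem}
\label{main}
Let $0<R<C(\nu)$ and $A\ge1$. For all large $N$ there is a scheme with at least $e^{RN}$ messages such that, uniformly in the message:
\begin{enumerate}
\item[(a)] $|b(t)-b_0|\le N^{-A}$ at all times;
\item[(b)] $\varepsilon_N\to0$;
\item[(c)] the law of the entire trajectory $(x,y,z,b)$ is the same for every message;
\item[(d)] the probability that the receiver fails to recover the whole message tends to zero.
\end{enumerate}
In the classical case, moreover, $\varepsilon_N\le N^{-A}$, and the key length, table size and number of operations are polynomial in $N$. In that case the conclusions also survive an unknown forcing of (\ref{lorenz}) of size $N^{-K}$, for some constant $K$.
\end{theorem}

\begin{theorem}
\label{opt}
Consider undetectable families with $e^{R_NN}$ equally likely messages and error probability tending to zero.
\begin{enumerate}
\item[(i)] If $x$ and $\dot x$ are bounded uniformly in $N$, then $\limsup R_N\le C(\nu)$. The signal may be generated in any way, with a key of any length.
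\item[(ii)] For a switched scheme, $R_N\to0$.
\item[(iii)] One has $0<C(\nu)\le h$ for every $\nu>0$, and $C(\nu)\to h$ as $\nu\to0$.
\end{enumerate}
\end{theorem}

Property (c) alone could be obtained by applying a one-time pad before switching. By (ii), such a scheme cannot also satisfy (b) and (d) at a positive rate. Some noise at the intruder is needed for (b), since otherwise (\ref{flat}) displays $b(t)$.

Below, $K$ denotes constants that may change from line to line. They do not depend on $N$, on the message, or on the small numbers $\delta$ and $d$.

\section{Markov Model of the Free Oscillator}
\label{model}

A \emph{$\delta$-model} is a finite Markov chain $V=(V_0,\dots,V_{N-1})$, together with points $p_n=p(V_n)\in\Lambda$, that can be coupled with $u\sim\mu$ so that
\begin{equation}
\Pr\Big(\max_{n<N}|p_n-\phi_nu|>\delta\Big)\le\delta .
\label{coupling}
\end{equation}

In the classical case we use the following published facts. They rest on [Tucker, 2002; Ara\'ujo et al, 2015; Keller, 1985] and are collected in [Bahsoun et al, 2020, Secs.~2--4]. There is a compact transverse rectangle $\Sigma$ with $C^{1+\alpha}$ coordinates $(\xi,\zeta)$, for some $\alpha>0$. Its return map $F$ and return time $\tau$ are $C^1$ off the line $\xi=0$. For some $\theta<1$ and $\tau_0>0$:
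\begin{enumerate}
\item[(L1)] $F(\xi,\zeta)=(f(\xi),G(\xi,\zeta))$, with $(f^n)'\ge\theta^{-n}/K$, and $F^n$ contracts distances on vertical lines by a factor $K\theta^n$.
\item[(L2)] $\tau_0\le\tau\le K(1+|\log|\xi||)$.
\item[(L3)] $\mu$ is the suspension of an $F$-invariant probability $\mu_F$, whose $\xi$-marginal has a density $\rho$. This density lies in the space of bounded functions $\psi$ with $\int\operatorname{ess\,osc}(\psi;(\xi-s,\xi+s))\,d\xi=O(s^\alpha)$. The transfer operator of $f$ preserves this space.
\end{enumerate}

Write $\tau_d=K(1+\log(1/d))$ for the bound in (L2) on $\{|\xi|\ge d\}$. On bounded sets $|D\phi_t|\le e^{Kt}$. By transversality there is therefore $\beta\ge1$ such that $|DF|,|\nabla\tau|\le Kd^{-\beta}$ on $\{|\xi|\ge d\}$, and such that $\phi_t$ is $Kd^{-\beta}$-Lipschitz on $\Lambda$ for $0\le t\le\tau_d+1$. Also $\tau\in L^2(\mu_F)$, because $\rho$ is bounded.

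Write $u=\phi_tq$ with $q\in\Sigma$ and $0\le t<\tau(q)$. Under $\mu$, the pair $(q,t)$ has density proportional to $1\{t<\tau(q)\}$ with respect to $\mu_F\times dt$. By the Cauchy--Schwarz inequality,
\begin{equation}
\mu(q\in\mathcal B)\le K\mu_F(\mathcal B)^{1/2}\qquad\text{for every measurable }\mathcal B\subset\Sigma .
\label{bias}
\end{equation}

\begin{lemma}
\label{lmodel}
For $N\ge2$ and $\delta<1/2$ there is a $\delta$-model in which $V_0$ takes at most $(N/\delta)^K$ values. In the classical case there is one with at most $(N/\delta)^K$ states altogether.
\end{lemma}

\begin{proof}
For the first claim, divide space into cubes of diameter $\delta$. Let $V_n$ list the cubes containing $u,\phi_1u,\dots,\phi_nu$, and let $p(V_n)$ be a point of $\Lambda$ in the last cube.

Now consider the classical case and let $d$ be small. Let $k=O(\log(1/d))$ be the least integer with $\theta^k\le d^{3\beta+1}$ and $\theta^{2\alpha k}\le d$. Denote the successive crossings of $\Sigma$ by $q_i=(\xi_i,\zeta_i)$, $i\in\mathbb Z$, with $q_0=q$. Put $s_i=\operatorname{sign}\xi_i$, and call $\omega_i=(s_{i-k},\dots,s_{i+k})$ the \emph{window} of $q_i$. Call $q$ \emph{good} if $|\xi_i|\ge d$ for $|i|\le k$. The remaining points have $\mu_F$-measure at most $Kkd$.

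\emph{Step 1: a window locates a good point.} Let $q,q'$ be good points with the same window. For $-k\le i\le0$, expansion gives $|\xi_i-\xi_i'|\le K\theta^k$. For $-k\le i<0$ it follows that $\zeta'_{i+1}$ differs from $G(\xi_i,\zeta_i')$ by at most $Kd^{-\beta}\theta^k$. Propagate each of these differences to time $0$ by the vertical maps $G(\xi_j,\cdot)$. The contraction in (L1) gives
\[
|\zeta_0-\zeta_0'|\le K\theta^k+\sum_{j\ge0}K\theta^jd^{-\beta}\theta^k .
\]
Together with the bound on $\nabla\tau$, this yields
\begin{equation}
|q-q'|+|\tau(q)-\tau(q')|\le Kd^{-2\beta}\theta^k\le Kd^{\beta+1}.
\label{window}
\end{equation}

For each window $\omega$, choose a good point $q(\omega)\in\Lambda\cap\Sigma$, having that window if possible. Let $\hat\tau(\omega)$ be $\tau(q(\omega))$ rounded up to a multiple of $\lambda=1/\lceil d^{-\beta-1}\rceil$. Using (\ref{window}) on the good points and Cauchy--Schwarz on the others, we get
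\begin{equation}
\int|\tau-\hat\tau(\omega_0)|\,d\mu_F\le Kd+K\tau_d\sqrt{kd}\le Kd^{1/3}.
\label{roof}
\end{equation}

\emph{Step 2: the signs are almost Markov.} Let $\rho_\pm$ be the image of $\rho\,1\{\pm\xi>0\}$ under the transfer operator. Under $\mu_F$, the probability of $s_0=\pm$ given $\xi_1$ is $\rho_\pm(\xi_1)/\rho(\xi_1)$. Given only $s_1,\dots,s_{2k}$ it is $\bar\rho_\pm/\bar\rho$, where the bar denotes the Lebesgue average over the interval on which these signs are fixed. Such intervals have length at most $K\theta^{2k}$. Hence, by (L3),
\[
\int\Big|\frac{\rho_\pm}{\rho}-\frac{\bar\rho_\pm}{\bar\rho}\Big|\rho\,d\xi
\le\|\rho_\pm-\bar\rho_\pm\|_1+\|\rho-\bar\rho\|_1\le K\theta^{2\alpha k}\le Kd .
\]
Since $\xi_1$ determines $s_1,s_2,\dots$, Jensen's inequality gives the same bound when conditioning on $\xi_1$ is replaced by conditioning on $s_1,\dots,s_n$, for any $n\ge2k$.

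Let $\mu_M$ be the stationary Markov law of order $2k$ whose words of length $2k+1$ have the same distribution as under $\mu_F$. Generate signs from right to left and add up the one-step errors. The laws of $n$ consecutive signs under $\mu_F$ and $\mu_M$ are then seen to differ by at most $Knd$ in total variation.

\emph{Step 3: the chain.} Put $N'=\lceil N/\tau_0\rceil+1$. Draw $(s_{-k},\dots,s_{N'+k};t)$ with density proportional to $1\{0\le t<\hat\tau(\omega_0)\}$ with respect to $\mu_M\times dt$. By (\ref{roof}) and Step 2, its distance from the true law under $\mu$ is at most
\[
Kd^{1/3}+K\tau_d(N+k)d\le KNd^{1/3}.
\]
Round $t$ down to a multiple $\hat t$ of $\lambda$. For $n<N$, define $i=i(n)\le N'$ and $t_n$ by
\[
t_n=\hat t+n-\sum_{0\le j<i}\hat\tau(\omega_j)\in[0,\hat\tau(\omega_i)),
\]
and set $V_n=(\omega_i,t_n)$ and $p_n=\phi_{t_n}q(\omega_i)$.

Given $(\omega_0,\hat t)$, the windows evolve as a Markov chain for which $i(n)$ is a stopping time. Moreover, $V_{n+1}$ is a function of $V_n$ and the subsequent windows. So $V$ is a Markov chain, with at most $2^{2k+1}(\tau_d+1)/\lambda\le d^{-K}$ states.

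Couple the model with the true orbit so that their signs and their values of $t$ agree with maximal probability. By (\ref{bias}), outside an event of probability $KNd^{1/3}$ they agree and $q_0,\dots,q_{N'}$ are all good. Then (\ref{window}) gives $\phi_nu=\phi_{t'}q_i$ with $|t'-t_n|\le KNd^{\beta+1}$, and therefore
\[
|p_n-\phi_nu|\le Kd^{-\beta}d^{\beta+1}+KNd^{\beta+1}\le KNd .
\]
Taking $d=(\delta/(KN))^3$, with $K$ large, proves the lemma.
\end{proof}

The parameter $b$ has little effect near the origin, so we must also bound the time spent there.

\begin{lemma}
\label{lgap}
There are $a>0$, integers $g=o(N)$ and numbers $\varepsilon_N'\to0$ with the following property. With $\mu$-probability at least $1-\varepsilon_N'$, every $g$ consecutive integers in $[0,N)$ include an $n$ with $|\phi_nu|\ge2a$. In the classical case one can take $g\le K\log N$ and $\varepsilon_N'=N^{-A}/2$ for large $N$.
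\end{lemma}

\begin{proof}
Choose $a$ with $\mu(|u|\ge2a)>0$. By the ergodic theorem, visits to this set have a positive limiting frequency. The longest gap between visits before time $N$ is thus $o(N)$ almost surely, which gives the first claim.

In the classical case let $2a=\min\{|\phi_tq|:q\in\Sigma,\ 0\le t\le1\}>0$, and take $d=N^{-2A-2}$. By (\ref{bias}), outside a set of measure $K\sqrt{Nd}\le N^{-A}/2$ we have $|\xi_i|\ge d$ for $0\le i\le N'$. All the corresponding return times are at most $\tau_d$, so $g=\lceil\tau_d\rceil+2$ works.
\end{proof}

\section{Control of the Modulation Parameter}
\label{control}

\begin{lemma}
\label{lsteer}
There is $K_0$ with the following property. Let $p\in\Lambda$, $|p|\ge a$ and $|v-p|\le1/K_0$. Then a smooth control with $|b(t)-b_0|\le K_0|v-p|$ takes the state $v$ exactly to $\phi_1p$ in unit time. The controlled orbit stays within $K_0|v-p|$ of $\phi_tp$.
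\end{lemma}

\begin{proof}
First, $xz$ cannot vanish on a time interval along the free orbit of a point of $\Lambda\setminus\{0\}$. Otherwise analyticity gives $x\equiv0$ or $z\equiv0$. If $z\equiv0$, then $xy\equiv0$, and $y\equiv0$ forces $rx\equiv0$. In every case, then, $x\equiv y\equiv0$ and $z=z(0)e^{-b_0t}$. This orbit is bounded for negative times only if it is the origin.

By compactness there are $c>0$ and finitely many closed intervals in $(0,1)$ such that every $p$ in the statement has $|x|,|z|\ge c$ on one of them. For each interval fix a smooth function $\chi$, equal to $0$ near its left end and to $1$ near its right end. On the interval belonging to $p$, put
\[
x=(1-\chi)x_v+\chi x_p
\]
and define $y,z,b$ by (\ref{flat}).

We have $\|x-x_p\|_{C^3}\le K|v-p|$. The formulas (\ref{flat}) are smooth functions of $x$ and its first three derivatives while $|x|,|z|\ge c/2$, and for $x_p$ they return $\phi_tp$ and $b_0$. For small $|v-p|$ we therefore obtain a solution of (\ref{lorenz}) with the stated bounds. It coincides with $\phi_tv$ near the left end and with $\phi_tp$ near the right end. Set $b=b_0$ outside the interval.
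\end{proof}

Given a path of the model, the transmitter uses the following \emph{control rule}. At time $n$ it reads its state $v_n$. If $|p_n|\ge a$ and $|v_n-p_n|\le N^{-A}/K_0$, it applies Lemma~\ref{lsteer} to $v_n$ and $p_n$ on $[n,n+1]$. Otherwise it keeps $b=b_0$. This guarantees Theorem~\ref{main}(a).

From now on we allow a fixed unknown forcing, of norm at most $\delta$, on the right side of (\ref{lorenz}).

\begin{lemma}
\label{ltrack}
There is $K_1\ge3$ such that the following holds for large $N$, with
\begin{equation}
\delta=N^{-A-2}K_1^{-g-1}.
\label{delta}
\end{equation}
Suppose that $|v_0-p_0|\le2\delta$. Suppose also that some $u'\in\Lambda$ has the property in Lemma~\ref{lgap} and satisfies $|p_n-\phi_nu'|\le\delta$ for all $n<N$. Then $|x(t)-x_{u'}(t)|\le N^{-A-2}$ on $[0,N]$.
\end{lemma}

\begin{proof}
Put $e_n=|v_n-p_n|+\delta$, so that $e_0\le3\delta$, and note that $|\phi_1p_n-p_{n+1}|\le K\delta$. By Gronwall's inequality and Lemma~\ref{lsteer}, there is $K_1$, independent of $\delta$, with three properties:
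\begin{itemize}
\item $e_{n+1}\le K_1e_n$ at every step;
\item $e_{n+1}\le K_1\delta$ when the control is applied;
\item the state is within $K_1e_n$ of $\phi_tu'$ on $[n,n+1]$.
\end{itemize}
As long as $e_n\le K_1^g\delta$, the control is applied whenever $|\phi_nu'|\ge2a$, and hence at least once in every $g$ steps. By induction $e_n\le K_1^g\delta$ for all $n$, and the claim follows.
\end{proof}

We fix $\delta$ by (\ref{delta}) and take the model of Lemma~\ref{lmodel}. In general $\log(1/\delta)=o(N)$, so the entropy of $V_0$ satisfies
\begin{equation}
H(V_0)=o(N).
\label{start}
\end{equation}
In the classical case $\delta\ge N^{-K}$, and the model has at most $N^K$ states.

\section{Transmission of the Digital Message}
\label{scheme}

It remains to make the path of the model carry a message without changing its law. Put $\gamma=(C-R)/8$.

\emph{Labels.} Cut $\Lambda$ into cells by finitely many planes perpendicular to the coordinate axes. Make the cells so small that $\int_0^1(x_u-x_{u'})^2dt\le2\nu^2\gamma$ for $u,u'$ in the same cell. Place each plane where the corresponding marginal distribution function of $\mu$ is differentiable. The $\delta$-neighbourhood of the planes then has measure at most $K\delta$.

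Let $\mathcal S$ be the set of cells, and call the cell containing a point its \emph{label}. Let $h_S\le h$ be the entropy rate of the labels of $(\phi_nu)$. Fix $\ell$ such that $\ell$ successive labels have entropy at most $\ell(h_S+\gamma)$. Neither $\mathcal S$ nor $\ell$ depends on $N$.

Choose a point in each cell and take its waveform on $[0,1]$. For $w\in\mathcal S^\ell$, let $\hat x_w$ be the concatenation of these waveforms, and let $\mu(w)$ be the probability of $w$ for the free oscillator. The receiver uses the probability vector
\begin{equation}
\pi(w|Y)\ \propto\ \mu(w)\exp\Big(\frac1{\nu^2}\int_0^\ell\hat x_w\,dY-\frac1{2\nu^2}\int_0^\ell\hat x_w^2\,dt\Big),
\end{equation}
which requires a fixed bank of correlators. For words whose length is a multiple of $\ell$, define $\pi$ as the product over pieces of length $\ell$.

\begin{lemma}
\label{lpost}
If $W$ consists of the first $\ell$ labels of the free oscillator, then
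\[
0\le\E[-\log\pi(W|Y)]\le\ell(h_S-C+2\gamma).
\]
\end{lemma}

\begin{proof}
Let $Q_x$ be the law of $Y|_{[0,\ell]}$ for the input $x$. The relative entropy of two such laws is
\begin{equation}
D(Q_x\|Q_{x'})=\|x-x'\|_2^2/(2\nu^2).
\label{kl}
\end{equation}
Put $Q=\E Q_{x_u}$ and $\hat Q=\E Q_{\hat x_W}$. Then $\pi(W|Y)/\mu(W)=(dQ_{\hat x_W}/d\hat Q)(Y)$, so
\[
\E\log\frac{\pi(W|Y)}{\mu(W)}=I_\ell+D(Q\|\hat Q)-\E D(Q_{x_u}\|Q_{\hat x_W})\ge\ell C-\ell\gamma .
\]
Now use $\E[-\log\mu(W)]\le\ell(h_S+\gamma)$.
\end{proof}

\emph{Code and key.} Let $L=O(\log N)$ be the least multiple of $\ell$ with $e^{(R+\gamma)L}\ge2N$. Let $M$ be the largest power of two not exceeding $e^{(R+\gamma)L}$. Put $J=\lfloor N/L\rfloor$ and $\kappa=\gamma/(4(R+\gamma))$.

Encode the message as a Reed--Solomon word $(c_1,\dots,c_J)$ over the field with $M$ elements, using the code of dimension $J-2\lceil\kappa J\rceil$. This code corrects $\kappa J$ errors and has $\exp((R+\gamma/2-o(1))N)\ge e^{RN}$ words.

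The key is a table of independent exponential variables $E(j,c,w)$ of mean one. It is indexed by $j\le J$, field elements $c$, and words $w\in\mathcal S^L$. Section~\ref{cost} replaces it by a finite string of bits.

\emph{Sender.} The sender proceeds as follows, using private randomness in steps 1 and 3.
\begin{enumerate}
\item In a fixed grid of cubes of diameter $\delta$, find the cube containing the initial state $u$. Draw $V_0$ from its conditional law given this cube, under the coupling (\ref{coupling}).
\item For $j=1,\dots,J$, let $P_j(w)$ be the probability in the model that the $j$th block of $L$ labels of $(p_n)$ equals $w$, given $V_0$ and the earlier blocks $W_1,\dots,W_{j-1}$. Choose
\begin{equation}
W_j=\arg\min_w\ E(j,c_j,w)/P_j(w).
\label{race}
\end{equation}
\item Draw the path $V$ from its conditional law given $V_0,W_1,\dots,W_J$, and run the control rule along it.
\end{enumerate}

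\emph{Receiver.} Let $Y_j$ be the increments of $Y$ during block $j$. The receiver finds the pair $(c,w)$ minimizing $E(j,c,w)/\pi(w|Y_j)$ and keeps $c$. The resulting $J$ symbols go to the Reed--Solomon decoder. A ratio with zero denominator is read as infinite.

Given the past, the ratios in (\ref{race}) are independent exponential variables whose rates $P_j(w)$ sum to one. So $W_j$ has law $P_j$, and the minimum $T_j$ is exponential of mean one and independent of $W_j$. Consequently:
\begin{equation}
\text{given $(u,V_0)$, the path $V$ follows the model's transitions, whatever the message.}
\label{law}
\end{equation}

\subsection{Return Map/Ciphertext Attack}

Step 1 gives $V_0$ its model law, so by (\ref{law}) the whole path has its model law. We may therefore introduce an auxiliary point $u'\sim\mu$, coupled with $V$ as in (\ref{coupling}). Step 1 also gives $|u-p_0|\le2\delta$ with probability at least $1-\delta$.

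Outside an event of probability $\varepsilon_N'+KN\delta$, Lemma~\ref{ltrack} applies, and $p_n$ has the same label as $\phi_nu'$ for all $n$. In that case $\|x-x_{u'}\|_2\le N^{-A-3/2}$. Apply Pinsker's inequality to (\ref{kl}) on $[0,N]$, with $\eta$ in place of $\nu$, and average over the coupling. This gives
\begin{equation}
\varepsilon_N\le\varepsilon_N'+KN\delta+\frac{N^{-A-3/2}}{2\eta}.
\label{tv}
\end{equation}
This proves Theorem~\ref{main}(b), with $\varepsilon_N\le N^{-A}$ for large $N$ in the classical case. Return maps, return times, spectra, parameter estimates and learned classifiers are all functions of $Z$, so the bound covers each of them.

The same argument, with $\nu$, shows that the joint law of the labels and $Y$ is within $o(1)$ of that for the free oscillator. We use this in Sec.~\ref{decode}.

\subsection{Plaintext Attack}

The trajectory $(x,y,z,b)$ is a function of $u$, $V$ and the forcing. Theorem~\ref{main}(c) therefore follows from (\ref{law}), even conditionally on $u$.

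Let successive transmissions use fresh key entries. Then (\ref{law}) holds conditionally on all earlier transmissions. An intruder may choose plaintexts adaptively and observe every state variable without noise. The intruder's advantage in deciding which of two messages was sent is still exactly zero.

\subsection{Recovery of the Message}
\label{decode}

The variable $T_j$, the entries $E(j,c,\cdot)$ with $c\ne c_j$, and the pair $(V,Y)$ are mutually independent. The score of the correct symbol is at most $T_jP_j(W_j)/\pi(W_j|Y_j)$. Given $(V,Y)$, the least score of a wrong symbol is exponential with rate $M-1$. Hence
\begin{equation}
\Pr(\text{symbol $j$ is wrong})\le\E\min\Big\{1,\frac{MP_j(W_j)}{\pi(W_j|Y_j)}\Big\}.
\label{error}
\end{equation}

\emph{The denominator.} For the free oscillator, $-\log\pi(W_j|Y_j)$ is a sum of $L/\ell$ terms of a stationary sequence. This sequence is ergodic because $\mu$ is mixing. By Lemma~\ref{lpost},
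\begin{equation}
\pi(W_j|Y_j)\ge e^{-L(h_S-C+3\gamma)}
\label{den}
\end{equation}
with probability $1-o(1)$, uniformly in $j$. By the observation after (\ref{tv}), the same holds for our scheme.

\emph{The numerator.} Let $P_j^\mu$ and $P_j^0$ be the laws of block $j$ given only the earlier blocks, for the free oscillator and for the model respectively. For the free oscillator,
\[
-\log P_j^\mu(W_j)=\sum_{n=(j-1)L}^{jL-1}\iota_n\circ\phi_n ,
\]
where $\iota_n$ is minus the logarithm of the conditional probability of a label given the preceding $n$ labels. As in the proof of the Shannon--McMillan theorem, $\iota_n$ converges in $L^1(\mu)$ to a function of mean $h_S$ [Billingsley, 1965]. By invariance and the $L^1$ ergodic theorem, the sum divided by $L$ tends to $h_S$ in $L^1$, uniformly in $j$. Thus $P_j^\mu(W_j)\le e^{-L(h_S-\gamma)}$ with probability $1-o(1)$.

For any given past, at most $e^{L(h_S-2\gamma)}$ words have $P_j^0(w)>e^{-L(h_S-2\gamma)}$. Those among them with $P_j^\mu(w)\le e^{-L(h_S-\gamma)}$ have total $P_j^\mu$-mass at most $e^{-\gamma L}$. So $P_j^0(W_j)\le e^{-L(h_S-2\gamma)}$ with probability $1-o(1)$, for the free oscillator and hence for our scheme.

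It remains to include the conditioning on $V_0$. By the chain rule and (\ref{start}),
\[
\sum_{j\le J}\E\log\frac{P_j(W_j)}{P_j^0(W_j)}=I(V_0;W_1,\dots,W_J)=o(N).
\]
The negative part of each logarithm has mean at most $\E[P_j^0(W_j)/P_j(W_j)]\le1$. The probability that the logarithm exceeds $\gamma L$, averaged over $j$, is therefore at most $(o(N)+J)/(\gamma LJ)=o(1)$. We conclude that
\begin{equation}
P_j(W_j)\le e^{-L(h_S-3\gamma)}
\label{num}
\end{equation}
with probability $1-o(1)$ on average over $j$.

When (\ref{den}) and (\ref{num}) hold, the ratio in (\ref{error}) is at most $e^{L(R-C+7\gamma)}=e^{-\gamma L}$. The expected fraction of wrong symbols therefore tends to zero. By Markov's inequality, the fraction is below $\kappa$ with probability tending to one, and the Reed--Solomon decoder then recovers the message. No estimate depended on the message, so Theorem~\ref{main}(d) follows.

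\subsection{Key and Cost}
\label{cost}

Write each key entry as $-\log U$ with $U$ uniform on $(0,1)$. Let the parties share only the first $m$ binary digits of each $U$, and let each supply the remaining digits privately. The sender's table has exactly the required law, so (a)--(c) are unaffected.

The proof of (d) would apply if the sender used the receiver's table. Consider the first block in which the two tables give different choices in (\ref{race}). For some pair of words $w,w'$, the corresponding point $(U,U')$ must lie in a dyadic square of side $2^{-m}$ crossed by the curve $U^{1/P_j(w)}=(U')^{1/P_j(w')}$. This curve is monotone, so it crosses at most $2^{m+1}$ of the $4^m$ squares. A disagreement thus has probability at most $J|\mathcal S|^{2L}2^{1-m}$, which tends to zero for a suitable $m=O(\log N)$. The key then has $mJM|\mathcal S|^L\le N^K$ bits.

For a short reusable key, generate these bits by a pseudorandom function of their index and a transmission counter. Security is then computational. An attack's success probability changes by at most the advantage with which the transmitter and the attack, run together, distinguish that function from a random one. The same applies to the decoding error.

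In the classical case the model has at most $N^K$ states, and there are at most $N^K$ cubes in step 1 and words in $\mathcal S^L$. The forward recursion for hidden Markov chains computes all the $P_j(w)$, and backward sampling performs step 3. Both take polynomially many operations, as do the receiver's minimization and Reed--Solomon decoding. Here we count real arithmetic, random draws, correlator readings and the unit-time controls of Lemma~\ref{lsteer} as elementary operations. The tables of the model are public and are prepared once for each $N$. Finally, the forcing that we allowed has size $\delta\ge N^{-K}$. This completes the proof of Theorem~\ref{main}.

\section{Optimal Rate of Transmission}
\label{rate}

We now prove Theorem~\ref{opt}. Cut the signal of an undetectable scheme into pieces of a fixed length $\ell$. Let $\Pi_N$ be the law of a uniformly chosen piece, averaged over the message and key. We claim that
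\begin{equation}
\Pi_N\ \text{converges weakly in $C[0,\ell]$ to the law of }x_u|_{[0,\ell]},\quad u\sim\mu .
\label{weak}
\end{equation}
The bounds on $x$ and $\dot x$ confine all pieces to one compact set. For $\varphi\in L^2[0,\ell]$, each piece satisfies
\[
\E\,e^{i\int\varphi\,dZ}=e^{-\eta^2\|\varphi\|_2^2/2}\;\E\,e^{i\int\varphi x\,dt}.
\]
The left side is within $2\varepsilon_N$ of its value for the free oscillator. Every limit point of $\Pi_N$ therefore has the characteristic functional of $x_u$, which proves (\ref{weak}).

\subsection{Arbitrary Transmitters}

Take $\ell$ to be an integer. With $Q_x$ and $Q$ as in Lemma~\ref{lpost}, put $\Psi(x)=D(Q_x\|Q)$. Explicitly,
\[
\Psi(x)=\frac{\|x\|_2^2}{2\nu^2}-\E\log\int\exp\Big(\frac{\langle x_u,x\rangle}{\nu^2}+\frac1\nu\int_0^\ell x_u\,dB-\frac{\|x_u\|_2^2}{2\nu^2}\Big)d\mu(u).
\]
The last term is Lipschitz in $x$, because the waveforms $x_u$ are uniformly bounded. So $\Psi$ is continuous, and (\ref{weak}) gives $\int\Psi\,d\Pi_N\to\int\Psi(x_u)\,d\mu=I_\ell$.

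Mutual information is at most the mean relative entropy to any fixed output law. Use independent copies of $Q$ on the pieces, and pure noise on the leftover interval. Together with Fano's inequality, this gives
\[
(1-o(1))R_NN-\log2\le I(\text{message};Y\,|\,\text{key})\le I(x;Y)\le\frac N\ell\int\Psi\,d\Pi_N+O(1).
\]
Hence $\limsup R_N\le I_\ell/\ell$ for every $\ell$, which proves (i).

\subsection{Switched Transmitters}

Apply (\ref{weak}) with $\ell$ equal to the slot length. Consider the slot waveforms generated from the fixed ball of Sec.~\ref{switch} by the allowed values $b\ne b_0$. They form a compact set.

This set contains no $x_u$ with $u\in\Lambda\setminus\{0\}$. Indeed, by the proof of Lemma~\ref{lsteer}, such an orbit has $xz\ne0$ somewhere in the slot, and there (\ref{flat}) forces $b=b_0$. Also $\mu(\{0\})=0$, since $\mu$ is ergodic and $h>0$. By the portmanteau theorem, the expected fraction of slots with $b\ne b_0$ tends to zero.

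By subadditivity and concavity of entropy, the sequence $\mathbf b$ of parameter values then has entropy $o(N)$. The signal is determined by $u$ and $\mathbf b$, and $u$ is independent of the message and key. So $I(\text{message};Y\,|\,\text{key})\le H(\mathbf b)=o(N)$, and Fano's inequality proves (ii).

\subsection{Relation to the Entropy}

Lemma~\ref{lpost} holds for every $\gamma>0$, with cells chosen accordingly. It gives $C\le h_S+2\gamma\le h+2\gamma$, and hence $C\le h$.

Next fix a partition into cells as in Sec.~\ref{scheme}, and let $S$ be the label of $u$. Subadditivity of conditional entropy gives
\[
C(\nu)\ge h_S-H\big(S\,\big|\,Y|_{[0,1]}\big).
\]
The map $u\mapsto(\int_0^tx_u)_{0\le t\le1}$ is continuous on the compact set $\Lambda$. It is also injective there: $x_u\equiv0$ only for $u=0$, and otherwise (\ref{flat}) recovers the orbit. Estimate $u$ by a point whose image is closest to $Y$ in the uniform norm. This estimate tends to $u$ as $\nu\to0$. The cell boundaries have measure zero, so Fano's inequality shows that the conditional entropy above tends to zero. Since $h_S\to h$ as the cells shrink [Walters, 1982], we obtain $C(\nu)\to h$.

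Finally, the average of $n$ records of the same signal with independent noises of level $\nu$ is a record with noise level $\nu/\sqrt n$. These records are independent given $u$, so together they carry at most $n$ times the information of one. Thus $C(\nu)\ge C(\nu/\sqrt n)/n$, and the right side is positive for large $n$. This proves (iii).

\section{Conclusion}
\label{con}

A vanishingly small controlled modulation of one Lorenz parameter can carry a message through noise with perfect secrecy, while the signal remains indistinguishable from that of the free oscillator. The optimal rate is $C(\nu)$ for every nonzero noise level of the intruder. For the classical attractor, this rate approaches the positive Lyapunov exponent as the receiver's noise vanishes, and every smaller rate is reached at polynomial cost. Switching among fixed parameter values in fixed slots has undetectable rate zero under any control rule.

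The results are asymptotic. We have not optimized the polynomial exponents, and we have bounded the size of the public tables but not the work of computing them. The intruder is passive, and undetectability refers to the record of the transmission interval. At the values $(16,45.6,4)$ used in earlier work, the general statements apply to any mixing invariant measure of positive entropy. The existence of such a measure there, and the properties (L1)--(L3) needed for the polynomial bounds, are not proved here.

\section*{REFERENCES}

\begin{description}

\item Aaronson, S. [2022] ``My AI safety lecture for UT Effective Altruism,'' Shtetl-Optimized (blog).

\item Ara\'ujo, V., Melbourne, I. \& Varandas, P. [2015] ``Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps,'' Commun. Math. Phys. {\bf 340}, 901--938.

\item Ara\'ujo, V., Pacifico, M. J., Pujals, E. R. \& Viana, M. [2009] ``Singular-hyperbolic attractors are chaotic,'' Trans. Amer. Math. Soc. {\bf 361}, 2431--2485.

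\item Bahsoun, W., Melbourne, I. \& Ruziboev, M. [2020] ``Variance continuity for Lorenz flows,'' Ann. Henri Poincar\'e {\bf 21}; arXiv:1812.08998.

\item Billingsley, P. [1965] Ergodic Theory and Information (Wiley, New York).

\item Cachin, C. [1998] ``An information-theoretic model for steganography,'' Lecture Notes in Computer Science {\bf 1525}, 306--318.

\item Cuomo, K. M. \& Oppenheim, A. V. [1993] ``Circuit implementation of synchronized chaos with applications to communications,'' Phys. Rev. Lett. {\bf 71}, 65--68.

\item Fliess, M., L\'evine, J., Martin, P. \& Rouchon, P. [1995] ``Flatness and defect of non-linear systems: Introductory theory and examples,'' Int. J. Control {\bf 61}, 1327--1361.

\item Forney, G. D. [1966] Concatenated Codes (MIT Press, Cambridge).

\item Hayes, S., Grebogi, C. \& Ott, E. [1993] ``Communicating with chaos,'' Phys. Rev. Lett. {\bf 70}, 3031.

\item Hopper, N. J., Langford, J. \& von Ahn, L. [2002] ``Provably secure steganography,'' Lecture Notes in Computer Science {\bf 2442}, 77--92.

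\item Hou, J. \& Kramer, G. [2014] ``Effective secrecy: Reliability, confusion and stealth,'' Proc. IEEE Int. Symp. Information Theory, 601--605.

\item Keller, G. [1985] ``Generalized bounded variation and applications to piecewise monotonic transformations,'' Z. Wahrsch. Verw. Gebiete {\bf 69}, 461--478.

\item Li, C. T. \& Anantharam, V. [2021] ``A unified framework for one-shot achievability via the Poisson matching lemma,'' IEEE Trans. Inf. Theory {\bf 67}, 2624--2651.

\item Li, S., Chen, G. \& \'Alvarez, G. [2006] ``Return-map cryptanalysis revisited,'' Int. J. Bifurcation and Chaos {\bf 16}, 1557; arXiv:nlin/0501018.

\item Liang, X., Zhang, J. \& Xia, X. [2008] ``Improving the security of chaotic synchronization with a $\Delta$-modulated cryptographic technique,'' IEEE Trans. Circuits Syst. II {\bf 55}, 680.

\item Luzzatto, S., Melbourne, I. \& Paccaut, F. [2005] ``The Lorenz attractor is mixing,'' Commun. Math. Phys. {\bf 260}, 393--401.

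\item Materassi, D. \& Basso, M. [2008] ``Time scaling of chaotic systems: Application to secure communications,'' Int. J. Bifurcation and Chaos {\bf 18}; arXiv:0710.4223.

\item Ornstein, D. S. \& Weiss, B. [1991] ``Statistical properties of chaotic systems,'' Bull. Amer. Math. Soc. {\bf 24}, 11--116.

\item Orue, A. B. et al [2006] ``A new Lorenz system parameter determination method and applications,'' arXiv:nlin/0606028.

\item Palaniyandi, P. \& Lakshmanan, M. [2001] ``Secure digital signal transmission by multistep parameter modulation and alternative driving of transmitter variables,'' Int. J. Bifurcation and Chaos {\bf 11}, 2031--2036.

\item Palaniyandi, P. \& Lakshmanan, M. [2006] ``Controlled parameter modulations in secure digital signal transmissions,'' arXiv:nlin/0610062.

\item Pecora, L. M. \& Carroll, T. L. [1990] ``Synchronization in chaotic systems,'' Phys. Rev. Lett. {\bf 64}, 821--824.

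\item P\'erez, G. \& Cerdeira, H. A. [1995] ``Extracting messages masked by chaos,'' Phys. Rev. Lett. {\bf 74}, 1970--1973.

\item Ryabko, B. \& Ryabko, D. [2008] ``Constructing perfect steganographic systems,'' arXiv:0809.1593.

\item Tucker, W. [2002] ``A rigorous ODE solver and Smale's 14th problem,'' Found. Comput. Math. {\bf 2}, 53--117.

\item Walters, P. [1982] An Introduction to Ergodic Theory (Springer, New York).

\item Wang, Y. \& Moulin, P. [2008] ``Perfectly secure steganography: Capacity, error exponents, and code constructions,'' IEEE Trans. Inf. Theory {\bf 54}; arXiv:cs/0702161.

\item Xu, D. \& Chee, C. Y. [2004] ``Chaotic encryption with transient dynamics induced by pseudorandom switching keys,'' Int. J. Bifurcation and Chaos {\bf 14}, 3625--3631.

\end{description}

\end{document}
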